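\documentclass[11pt,reqno]{amsart}

\usepackage[text={160mm,240mm},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Hilbert series of jets of determinantal varieties]{A short proof of the Hilbert series formula for jets of determinantal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xu and Zuo recently showed that, in characteristic zero, the principal component of the $k$th jet scheme of a generic determinantal variety $X$ has the same Hilbert series as $X^{k+1}$. This had been conjectured by Chen and Zuo. We give a short proof that needs neither the normality of nilpotent orbit closures nor the Springer resolution. Both varieties are obtained by taking invariants from a system of quadratic equations, and the two systems differ only in their constant terms. A dimension count shows that changing these constants does not change the Hilbert series.
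\end{abstract}

\maketitle
\parskip=.3em

\section{Introduction}\label{s1}

Since the work of Nash \cite{Nash}, arcs and jets have served as a way of measuring singularities; see \cite{EM} for a survey. The equations of a jet scheme are easy to write down, but its Hilbert series is rarely known. This paper concerns generic determinantal varieties, for which the answer on the principal component is very simple.

Fix an algebraically closed field $K$ of characteristic zero and integers $1\le r\le m\le n$ and $k\ge 0$. Inside the matrix space $M(m\times n,K)$, let $\mathcal{L}_r^{m,n}$ be the variety cut out by the $r\times r$ minors. Its $k$th jet scheme $J_k(\mathcal{L}_r^{m,n})$ has a distinguished irreducible component, the principal component $P_k(\mathcal{L}_r^{m,n})$, which is a cone in $M(m\times n,K)^{k+1}$ (see Section \ref{s2.1}). For a cone $Y$ we write $H_Y(z)=\sum_{d\ge0}(\dim_K K[Y]_d)z^d$, where all coordinates have degree one.

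For $k=0$ there is a closed formula, due to Conca and Herzog.

\begin{theorem}\textnormal{(\cite{CH}, Corollary 1)}
With $s=r-1$, one has
\begin{equation*}
H_{\mathcal{L}^{m,n}_{r}}(z)=\frac{\det\big(\sum_{l\ge 0}\binom{m-i}{l}\binom{n-j}{l}z^{l}\big)_{1\le i,j\le s}}{z^{\binom{s}{2}}(1-z)^{s(m+n-s)}}.
\end{equation*}
\end{theorem}

The first results for $k>0$ came from Gr\"obner bases. Building on \cite{KS} and \cite{Jon}, Ghorpade, Jonov and Sethuraman \cite{GJS} found that the Hilbert series of $P_1(\mathcal{L}_2^{m,n})$ is the square of that of $\mathcal{L}_2^{m,n}$. Chen and Zuo obtained a square again for $P_1(\mathcal{L}_3^{3,n})$ (see \cite[Theorem 1.2]{XZ}), and Chen, Xu and Zuo \cite{CXZ} obtained a cube for $P_2(\mathcal{L}_2^{2,n})$. The general pattern was conjectured by Chen and Zuo (see \cite[Conjecture 1.4]{XZ}) and established by Xu and Zuo \cite{XZ}. Our purpose is to give a simpler proof of their theorem.

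\begin{mainthm}
For all $1\le r\le m\le n$ and $k\ge0$,
\begin{equation*}
H_{P_k(\mathcal{L}_r^{m,n})}(z)=H_{\mathcal{L}_r^{m,n}}(z)^{k+1}.
\end{equation*}
\end{mainthm}

\begin{remark}
The proof in \cite{XZ} is the only earlier one that we know, and we keep its starting idea. The coefficients of a jet are written as invariants $UT^lW$, where $T$ is a nilpotent operator, and replacing $T$ by a diagonalizable operator produces $(\mathcal{L}_r^{m,n})^{k+1}$. Lemmas \ref{l-param}, \ref{l-Y1} and \ref{l-Y0} below are our versions of this idea.

The difficulty lies in comparing the two operators. Xu and Zuo do this with a flat family of algebras over $K[\varepsilon]$, the Springer resolution and its deformation, the finiteness theorem for projective morphisms, and the Kraft--Procesi theorem that nilpotent orbit closures are normal. We use none of these. They are replaced by the dimension count in Lemma \ref{l-count}, which ends in a sum of squares. Apart from that count, the proof rests on textbook facts about complete intersections and on classical invariant theory.
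\end{remark}

\begin{remark}
Our equations (\ref{eq-Z}) with $c=0$ were introduced by Kraft and Procesi \cite{KP}, who also took invariants one vector space at a time, as we do in Step 3. On the way to their normality theorem they showed, for all Jordan types, that such equations define a reduced irreducible complete intersection. They used a classification of pairs of linear maps by $ab$-diagrams. We need only Jordan blocks of equal size, and for these we give a direct argument. It combines two familiar devices: the projection of a moment map fibre onto half of the variables (see \cite{CB}), and the flag of images used by Nakajima \cite[Section 7]{Nak}. Comparing semisimple and nilpotent orbits through an associated graded ring goes back to Kostant \cite{Kos} and to Borho and Kraft \cite{BK}.
\end{remark}

Section \ref{s2} collects what we need on jets, complete intersections and invariants. Section \ref{s3} contains the proof, in four steps.

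\section{Preliminaries}\label{s2}

From now on we write $X=\mathcal{L}_r^{m,n}$, $s=r-1$ and $\Lambda=K[t]/(t^{k+1})$. The theorem is obvious if $s=0$ or $k=0$, so we assume $s,k\ge1$.

\subsection{Jets and the principal component.}\label{s2.1}

The $K$-points of $J_k(X)$ are the matrices $x(t)=\sum_{l=0}^k x^{(l)}t^l\in M(m\times n,\Lambda)$ whose $r\times r$ minors vanish. We identify $x(t)$ with $(x^{(0)},\dots,x^{(k)})\in M(m\times n,K)^{k+1}$ and put $\pi_k(x(t))=x^{(0)}$. Over the smooth locus $X_{\mathrm{sm}}$, the map $\pi_k$ is locally trivial with affine spaces as fibres \cite[Section 2]{EM}, so $\pi_k^{-1}(X_{\mathrm{sm}})$ is irreducible. Its closure, with the reduced structure, is the \emph{principal component} $P_k(X)$.

\begin{lemma}\label{l-param}
The variety $P_k(X)$ is the closure of
\begin{equation*}
\Pi=\{U(t)W(t)\mid U(t)\in M(m\times s,\Lambda),\ W(t)\in M(s\times n,\Lambda)\}.
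\end{equation*}
\end{lemma}

\begin{proof}
Divide an $m\times n$ matrix $x$ into four blocks $x_{ij}$, with $x_{11}$ of size $s\times s$. Let $X^\circ\subset X$ be the open set where $x_{11}$ is invertible. Over any commutative ring, a matrix with invertible $x_{11}$ has vanishing $r\times r$ minors if and only if $x_{22}=x_{21}x_{11}^{-1}x_{12}$, that is,
\begin{equation*}
x=\begin{pmatrix}x_{11}\\ x_{21}\end{pmatrix}\begin{pmatrix}I& x_{11}^{-1}x_{12}\end{pmatrix}.
\end{equation*}
Hence $X^\circ$ is smooth, so $\pi_k^{-1}(X^\circ)$ is dense in $P_k(X)$, and moreover $\pi_k^{-1}(X^\circ)\subset\Pi$. Conversely, $U(t)W(t)$ lies in $\pi_k^{-1}(X^\circ)$ for a dense open set of pairs $(U(t),W(t))$. So the two sets have the same closure.
\end{proof}

\subsection{Complete intersections.}

Let $S$ be a polynomial ring over $K$, let $f_1,\dots,f_h\in S$ be quadratic forms, and let $Z$ be their common zero set. By Krull's theorem, every irreducible component of $Z$ has codimension at most $h$.

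\begin{prop}\label{p-ci}\textnormal{(see \cite{Eis}, Chapter 18)}
If $Z$ is irreducible and $df_1,\dots,df_h$ are linearly independent at some point of $Z$, then $f_1,\dots,f_h$ is a regular sequence and generates a prime ideal.
\end{prop}

Indeed, by the Jacobian criterion the ideal has codimension $h$ and is generically reduced, and by Macaulay's unmixedness theorem it has no embedded primes. The next lemma is also standard.

\begin{lemma}\label{l-gr}
Suppose that $f_1,\dots,f_h$ is a regular sequence, and let $c_1,\dots,c_h\in K$. For the filtration by degree,
\begin{equation*}
\gr\big(S/(f_1-c_1,\dots,f_h-c_h)\big)=S/(f_1,\dots,f_h).
\end{equation*}
\end{lemma}

\begin{proof}
We must show that the top degree form of a nonzero element $p=\sum_j g_j(f_j-c_j)$ lies in $(f_1,\dots,f_h)$. Choose the $g_j$ so that $d=\max_j\deg g_j$ is minimal, and let $\bar g_j$ be the degree $d$ part of $g_j$. Suppose that $\sum_j\bar g_jf_j=0$. The syzygies of a regular sequence are generated by the Koszul syzygies, so $\bar g_j=\sum_l a_{jl}f_l$ for a skew-symmetric matrix $(a_{jl})$ of forms of degree $d-2$. Replacing each $g_j$ by $g_j-\sum_l a_{jl}(f_l-c_l)$ preserves $p$ and lowers $d$, a contradiction. Hence the top degree form of $p$ is $\sum_j\bar g_jf_j$.
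\end{proof}

\subsection{Invariants of general linear groups.}\label{s2.3}

Rational representations of a product of general linear groups over $K$ are completely reducible. Therefore an equivariant surjection remains surjective on invariants, and a representation that is the union of submodules $M_0\subset M_1\subset\cdots$ is isomorphic to the associated graded representation. We use the first fundamental theorem in the following form.

\begin{prop}\label{p-fft}\textnormal{(\cite{Pro}, Section 12)}
Let $V$ be a finite dimensional vector space, and let $GL(V)$ act on $\End(V)\times\Hom(V,K^a)\times\Hom(K^b,V)$ by $g\cdot(T,U,W)=(gTg^{-1},Ug^{-1},gW)$. The algebra of invariant polynomials is generated by the traces $\tr(T^l)$ and the entries of the matrices $UT^lW$, for $l\ge0$.
\end{prop}

\section{Proof of the main theorem}\label{s3}

Let $V_i=K^{is}$ for $1\le i\le k+1$, and put $V=V_{k+1}$. We consider linear maps
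\begin{equation*}
V_1\overset{A_1}{\underset{B_1}{\rightleftarrows}}V_2\overset{A_2}{\underset{B_2}{\rightleftarrows}}\cdots\overset{A_k}{\underset{B_k}{\rightleftarrows}}V_{k+1}.
\end{equation*}
The tuples $A=(A_i)$ form the space $E=\bigoplus_{i=1}^k\Hom(V_i,V_{i+1})$. The tuples $B=(B_i)$ form its dual $E^*$, under the pairing $\sum_i\tr(A_iB_i)$. Define $T_i\in\End(V_i)$ by $T_1=0$ and $T_{i+1}=A_iB_i$, and put $T=T_{k+1}$. For $c\in\{0,1\}$, let $Z_c\subset E\times E^*$ be the closed subscheme defined by
\begin{equation}\label{eq-Z}
B_iA_i-T_i=cI\qquad(1\le i\le k).
\end{equation}
The group $G=G'\times GL(V)$, where $G'=\prod_{i=1}^kGL(V_i)$, acts on $Z_c$ by change of bases.

\medskip
\noindent\textbf{Step 1. $K[Z_0]$ and $K[Z_1]$ are isomorphic $G$-modules.}

We have $\dim E=\sum_{i=1}^k i(i+1)s^2$, and (\ref{eq-Z}) consists of $\sum_{i=1}^k i^2s^2$ scalar equations. So every irreducible component of $Z_0$ has dimension at least
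\begin{equation*}
\delta=2\dim E-\sum_{i=1}^k i^2s^2=\dim E+\binom{k+1}{2}s^2.
\end{equation*}

\begin{lemma}\label{l-count}
The set of points of $Z_0$ at which some $A_i$ is not injective has dimension less than $\delta$.
\end{lemma}

\begin{proof}
By the graded Jordan normal form, a chain of linear maps is a direct sum of chains $K\xrightarrow{1}\cdots\xrightarrow{1}K$ supported on intervals. So $G$ has finitely many orbits in $E$, and it suffices to bound the part of $Z_0$ lying over one orbit $G\cdot A$.

For $\xi=(\xi_1,\dots,\xi_k)$ in the Lie algebra of $G'$, and with $\xi_{k+1}=0$, we have
\begin{equation*}
\sum_{i=1}^k\tr\big(\xi_i(B_iA_i-T_i)\big)=\sum_{i=1}^k\tr\big((A_i\xi_i-\xi_{i+1}A_i)B_i\big).
\end{equation*}
Thus $(A,B)\in Z_0$ if and only if $B$ annihilates the tangent space of $G'\cdot A$ at $A$. The part of $Z_0$ over $G\cdot A$ therefore has dimension
\begin{equation}\label{eq-dim}
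\dim E+\dim G\cdot A-\dim G'\cdot A.
\end{equation}

Let $F_i\subset V$ and $N_i\subset V_i$ be the image and the kernel of $A_k\cdots A_i$. This gives a flag $0=F_0\subset F_1\subset\dots\subset F_{k+1}=V$. Let $\Gamma\subset GL(V)$ be its stabilizer, and put $d_i=\dim F_i/F_{i-1}$.

We claim that $(G'\times\Gamma)\cdot A=G'\cdot A$. Choose complements $V_i=C_i\oplus N_i$ for $i=1,\dots,k$ in turn, so that $C_{i}\supset A_{i-1}C_{i-1}$ when $i>1$. This is possible because $A_{i-1}C_{i-1}$ meets $N_i$ trivially. The map $A_k\cdots A_i$ identifies $C_i$ with $F_i$. Given $g\in\Gamma$, let $g_i\in GL(V_i)$ act as $g$ on $C_i\simeq F_i$ and as the identity on $N_i$. Then $(g_1,\dots,g_k,g)$ fixes $A$, which proves the claim.

It follows that $\dim G\cdot A-\dim G'\cdot A\le\dim GL(V)-\dim\Gamma=\sum_{i<j}d_id_j$. Since $\sum_i d_i=(k+1)s$, the number (\ref{eq-dim}) is at most
\begin{equation*}
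\dim E+\sum_{i<j}d_id_j=\delta-\frac12\sum_{i=1}^{k+1}(d_i-s)^2.
\end{equation*}
This is less than $\delta$ unless all $d_i$ equal $s$. In that case $\dim F_i=\dim V_i$ for all $i$, so every $A_i$ is injective.
\end{proof}

\begin{prop}\label{p-iso}
The rings $K[Z_0]$ and $K[Z_1]$ are domains, and they are isomorphic as $G$-modules.
\end{prop}

\begin{proof}
Let $Z_0^\circ\subset Z_0$ be the open set where all $A_i$ are injective. For such $A$, the linear map
\begin{equation*}
E^*\to\bigoplus_{i=1}^k\End(V_i),\qquad B\mapsto(B_iA_i-T_i)_i
\end{equation*}
is surjective, since one can solve for $B_1,\dots,B_k$ in turn. So the equations (\ref{eq-Z}) have independent differentials along $Z_0^\circ$, and $Z_0^\circ$ is a vector bundle over a nonempty open subset of $E$. In particular $Z_0^\circ$ is irreducible. By Lemma \ref{l-count} it meets every component of $Z_0$, so $Z_0$ is irreducible.

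By Proposition \ref{p-ci}, the equations of $Z_0$ form a regular sequence and $K[Z_0]$ is a domain. Lemma \ref{l-gr} then gives $\gr K[Z_1]=K[Z_0]$, compatibly with the action of $G$. Hence $K[Z_1]$ is also a domain, and it is isomorphic to $K[Z_0]$ as a $G$-module by complete reducibility.
\end{proof}

\medskip
\noindent\textbf{Step 2. The eigenvalues of $T_i$.}

For every polynomial $q$ we have $A_i\,q(B_iA_i)B_i=A_iB_i\,q(A_iB_i)$. Together with (\ref{eq-Z}), this shows that on $Z_c$
\begin{equation}\label{eq-shift}
A_i\,q(T_i)\,B_i=T_{i+1}\,q(T_{i+1}-cI)\qquad(1\le i\le k).
\end{equation}

\begin{lemma}\label{l-eigen}
Let $p_i(t)=t(t-c)\cdots(t-(i-1)c)$. At every point of $Z_c$ we have $p_i(T_i)=0$, and the characteristic polynomial of $T_i$ is $p_i(t)^s$.
\end{lemma}

\begin{proof}
Both statements hold for $T_1=0$. Assume them for $T_i$, and note that $p_{i+1}(t)=t\,p_i(t-c)$. Taking $q=p_i$ in (\ref{eq-shift}) gives $p_{i+1}(T_{i+1})=0$. Moreover,
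\begin{equation*}
\det(tI-A_iB_i)=t^s\det(tI-B_iA_i)=t^s p_i(t-c)^s=p_{i+1}(t)^s.\qedhere
\end{equation*}
\end{proof}

\medskip
\noindent\textbf{Step 3. Two cones with the same Hilbert series.}

Let $D=\Hom(V,K^m)\times\Hom(K^n,V)$, on which $G$ acts through $GL(V)$. Consider the $G$-invariant map
\begin{equation*}
\Phi_c:Z_c\times D\to M(m\times n,K)^{k+1},\qquad(A,B,U,W)\mapsto(UT^kW,\dots,UTW,UW),
\end{equation*}
and let $Y_c$ be the closure of its image. Rescaling $U$ shows that $Y_c$ is a cone.

\begin{prop}\label{p-inv}
The map $\Phi_c^*$ identifies $K[Y_c]$ with $K[Z_c\times D]^G$, and $H_{Y_0}(z)=H_{Y_1}(z)$.
\end{prop}

\begin{proof}
The ring $R=K[Z_c\times D]$ is a domain by Proposition \ref{p-iso}. So the kernel of $\Phi_c^*$ is the ideal of $Y_c$, and the identities of Lemma \ref{l-eigen} hold in $R$. We have to show that the image of $\Phi_c^*$ contains $R^G$.

Put $A_{k+1}=U$ and $B_{k+1}=W$. For $1\le i\le k+1$, let $R_i\subset R$ be the subalgebra generated by the entries of $T_i$ and of all $A_j,B_j$ with $j\ge i$. Thus $R_1=R$. Among these matrices, $GL(V_i)$ moves only $T_i$, $A_i$ and $B_i$, and it acts on them as in Proposition \ref{p-fft}. Since $R_i$ is an equivariant quotient of the polynomial ring on its generators, Section \ref{s2.3} shows that $R_i^{GL(V_i)}$ is generated by the traces $\tr(T_i^l)$, the entries of the matrices $A_iT_i^lB_i$, and the entries of $A_j,B_j$ with $j>i$. The traces are constants by Lemma \ref{l-eigen}.

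For $i\le k$, it follows from (\ref{eq-shift}) that $R_i^{GL(V_i)}\subset R_{i+1}$. So an element of $R^G$ lies successively in $R_1,R_2,\dots,R_{k+1}$. By the case $i=k+1$, it is a polynomial in the entries of the matrices $UT^lW$. The exponents $l\le k$ suffice, because $p_{k+1}(T)=0$. This proves the first assertion.

Now grade $K[D]$ by the degree in $U$. The coordinates of $\Phi_c$ are linear in $U$, so
\begin{equation*}
K[Y_c]_d\simeq\big(K[Z_c]\otimes K[D]_d\big)^G\qquad\text{for all }d\ge0.
\end{equation*}
By Proposition \ref{p-iso}, the right-hand side has the same dimension for $c=0$ and $c=1$.
\end{proof}

\medskip
\noindent\textbf{Step 4. $Y_1\simeq X^{k+1}$ and $Y_0=P_k(X)$.}

\begin{lemma}\label{l-Y1}
The cone $Y_1$ is the image of $X^{k+1}$ under a linear automorphism of $M(m\times n,K)^{k+1}$.
\end{lemma}

\begin{proof}
The variety $Z_1$ is nonempty by Proposition \ref{p-iso}. Fix any point of it. By Lemma \ref{l-eigen}, $V$ is the direct sum of the eigenspaces of $T$ with eigenvalues $\alpha=0,1,\dots,k$, each of dimension $s$. Splitting $U$ and $W$ accordingly into blocks $U_\alpha$ and $W_\alpha$, we get
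\begin{equation*}
UT^lW=\sum_{\alpha=0}^k\alpha^l\,U_\alpha W_\alpha\qquad(0\le l\le k).
\end{equation*}
A matrix lies in $X$ exactly when it factors through $K^s$. So $(U_0W_0,\dots,U_kW_k)$ runs through $X^{k+1}$ as $(U,W)$ runs through $D$. The Vandermonde matrix $(\alpha^l)$ is invertible and does not depend on the chosen point.
\end{proof}

\begin{lemma}\label{l-Y0}
We have $Y_0=P_k(X)$.
\end{lemma}

\begin{proof}
Let $\Omega\subset Z_0$ be the open set where $\dim\ker T\le s$. To obtain a point of $\Omega$, identify $V_i$ with $t^{k+1-i}\Lambda^s$, let $A_i$ be the inclusion, and let $B_i$ be multiplication by $t$. Since $Z_0$ is irreducible, $\Omega$ is dense, and $Y_0$ is the closure of $\Phi_0(\Omega\times D)$.

Fix any point of $\Omega$. Then $T$ has at most $s$ Jordan blocks, and $T^{k+1}=0$ by Lemma \ref{l-eigen}. As $\dim V=(k+1)s$, there are exactly $s$ blocks, all of size $k+1$. So we may identify $V$ with $\Lambda^s$ and $T$ with multiplication by $t$.

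The linear maps $W:K^n\to\Lambda^s$ are the matrices $W(t)\in M(s\times n,\Lambda)$. Write $[t^l]$ for the coefficient of $t^l$. The bilinear form $[t^k](ab)$ on $\Lambda$ is nondegenerate, so the linear maps $U:\Lambda^s\to K^m$ are exactly the maps $v\mapsto[t^k](U(t)v)$ with $U(t)\in M(m\times s,\Lambda)$. In these terms,
\begin{equation*}
UT^{k-l}W=[t^k]\big(t^{k-l}U(t)W(t)\big)=[t^l]\big(U(t)W(t)\big)\qquad(0\le l\le k).
\end{equation*}
Hence $\Phi_0(\Omega\times D)=\Pi$, whose closure is $P_k(X)$ by Lemma \ref{l-param}.
\end{proof}

Lemma \ref{l-Y0}, Proposition \ref{p-inv} and Lemma \ref{l-Y1} now give
\begin{equation*}
H_{P_k(X)}(z)=H_{Y_0}(z)=H_{Y_1}(z)=H_{X^{k+1}}(z)=H_X(z)^{k+1},
\end{equation*}
and the main theorem is proved. \qed

\end{document}
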